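\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{hypothesis}{Hypothesis}[section]

\let\leq=\leqslant
\let\geq=\geqslant
\newcommand{\PSL}{{\rm PSL}}\newcommand{\PGL}{{\rm PGL}}\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}\newcommand{\PSU}{{\rm PSU}}\newcommand{\SU}{{\rm SU}}
\newcommand{\GU}{{\rm GU}}\newcommand{\PSp}{{\rm PSp}}\newcommand{\Sp}{{\rm Sp}}
\newcommand{\SO}{{\rm SO}}\newcommand{\Or}{{\rm O}}\newcommand{\POm}{{\rm P}\Omega}
\newcommand{\Sz}{{\rm Sz}}\newcommand{\A}{{\rm A}}\newcommand{\Sy}{{\rm S}}
\newcommand{\e}{\epsilon}\newcommand{\s}{\sigma}\newcommand{\g}{\gamma}
\newcommand{\case}[1]{\par\smallskip\textbf{Case~#1:}}

\begin{document}

\title{On line-primitive linear spaces}
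\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study groups of automorphisms of finite linear spaces which act primitively on the lines. We prove that every such group is also primitive on the points, as conjectured by Delandtsheer in 1988. The main tool is an inequality for line-transitive, point-imprimitive groups which bounds the number of lines fixed by an automorphism in terms of the proportion of classes of imprimitivity that it fixes. It forces every involution to fix roughly $\sqrt b$ of the $b$ lines, and this is too rigid a condition for the groups of Lie type.
\end{abstract}

\section{Introduction}

A finite \emph{linear space} $\mathcal S$ consists of $v$ \emph{points} and $b>1$ subsets, called \emph{lines}, each of size at least $2$, such that two distinct points lie on exactly one line. Suppose that $G\leq{\rm Aut}(\mathcal S)$ is transitive on lines. Then $G$ is transitive on points~\cite{Block}, all lines have the same size $k$, and each point is on the same number $r$ of lines. Here $r\geq k$, with equality just for projective planes. We call $G$ \emph{line-primitive} or \emph{point-primitive} if it acts primitively on the lines or on the points, respectively.

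Higman and McLaughlin~\cite{HM} showed that flag-transitivity implies point-primitivity. Line-transitivity does not, as Singer groups show. In 1988 Delandtsheer~\cite{D88} conjectured that line-primitivity does. She proved this when the rank on lines is at most $7$ and when $k<30$, and reduced the problem to almost simple groups~\cite{D88,D89}. For projective planes it follows from a theorem of Kantor~\cite{Ka}, and Li and Liu~\cite{LL} proved it when $k/\gcd(k,v)\leq10$. The alternating groups, the sporadic groups and the groups $\PSL_3(q)$ are covered by~\cite{CNP,CSp,Gill}. We settle the conjecture in general.

\begin{theorem}\label{Th1}
Every line-primitive group of automorphisms of a finite linear space is point-primitive.
\end{theorem}

This statement is also announced in a recent preprint of Zhang and Zhou~\cite{ZZ}, but the argument there has a gap. It takes an invariant partition with classes of least size, and infers that the kernel of the action on the classes is transitive on each class. The possibility of a trivial kernel is overlooked. In a counterexample the kernel is always trivial, since a nontrivial normal subgroup of a line-primitive group is transitive on lines and hence on points. We use nothing from~\cite{ZZ}.

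Our method shares two ingredients with the one by which Devillers, Liang, Praeger and Xia~\cite{DLPX} treated flag-transitive $2$-$(v,k,2)$ designs. They count the pairs of points in a block that lie in one class of imprimitivity. They also use the fact that the stabiliser of two points preserves the blocks through them, which gives a common divisor of all subdegrees. Without flag-transitivity this divisor may be as small as $2$. We make up for the loss by applying the same count of pairs to the fixed points of a single automorphism.

\begin{theorem}\label{Th2}
Let $G$ be a line-transitive group of a finite linear space, preserving a nontrivial partition of the points. Suppose that $x\in G\setminus\{1\}$ fixes $F$ lines and a proportion $\varphi$ of the classes.
\begin{enumerate}
\item[\rm(i)] If $x$ is an involution, then $F\geq(v-1)/k$.
\item[\rm(ii)] Either $F\leq r$, or $(F-r)^2<\frac{k}{k-1}\,\varphi\,F(F+r)$.
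\end{enumerate}
\end{theorem}

Part~(i) is a standard observation, and the new ingredient is part~(ii). Both $r$ and $(v-1)/k$ are close to $\sqrt b$, so together they pin down $F$ for involutions. Comparing fixed points with class sizes in this way goes back to Kantor~\cite{Ka}; see also~\cite{CGZ,Gill}.

Theorem~\ref{Th2} is proved in Section~\ref{sec3}, and Theorem~\ref{Th1}, which depends on the classification of finite simple groups, in Section~\ref{sec4}.

\section{Preliminaries}\label{sec2}

We begin with the earlier results on which we build.

\begin{proposition}\label{known}
Suppose that $G$ is line-primitive and point-imprimitive on $\mathcal S$. Then $r>k\geq30$, and $G$ is almost simple. Its socle is a group of Lie type (possibly ${}^2F_4(2)'$), not isomorphic to an alternating group or to $\PSL_3(q)$.
\end{proposition}

\begin{proof}
The first sentence is in~\cite{D89}. The socle $T$ is line-transitive and point-imprimitive. For $k>2$, a line-transitive almost simple group cannot have sporadic socle~\cite{CSp}, and if it has alternating socle then it is $\A_7$ or $\A_8$ acting $2$-transitively on ${\rm PG}(3,2)$~\cite{CNP}. If $\PSL_3(q)$ is itself line-transitive, then it acts $2$-transitively on ${\rm PG}(2,q)$~\cite{Gill}.
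\end{proof}

From now on $q$ is a power of a prime $p$. We write $\PSL_n^+=\PSL_n$ and $\PSL_n^-=\PSU_n$, and denote by $\delta$ the order of the centre of the relevant simply connected group. For an element $x$ of a classical group, $\nu(x)$ is the codimension of its largest eigenspace.

\begin{lemma}\label{fpr}
Let $T$ be a simple group of Lie type over $\mathbb F_q$, acting primitively. Let $\varphi$ be the proportion of points fixed by an element $x$ of prime order.
\begin{enumerate}
\item[\rm(i)] {\rm\cite{LSa}} If $T$ is not $\PSL_2(q)$, $\PSL_3(4)$, $\PSL_4(2)$ or $\PSp_4(3)$, then $\varphi\leq4/(3q)$.
\item[\rm(ii)] {\rm\cite[Theorem~1]{BG}} Let $T$ be linear, unitary or symplectic of dimension at least $5$, or orthogonal of dimension at least $7$. If $x$ is a long root element and $q=p$, then $\varphi\leq1/p$ for $T$ linear, or symplectic with $p$ odd, and $\varphi\leq1/(p+1)$ for $T$ unitary or orthogonal. If $x$ is an involution with $\nu(x)=2$, then $\varphi\leq1/3$.
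\item[\rm(iii)] {\rm\cite[Theorem~1]{LLS}} If $T$ has type ${}^3D_4$, $F_4$, $E_6^\e$, $E_7$ or $E_8$, then $\varphi\leq1/13$.
\end{enumerate}
\end{lemma}

We use the lists of maximal subgroups of almost simple groups, novelties included, from \cite{BHR,Atlas,KL,Malle}. The tables in~\cite{BHR} also cover $\Sz(q)$, ${}^2G_2(q)$, $G_2(q)$ and ${}^3D_4(q)$. The least index $P(X)$ of a proper subgroup of a classical group $X$ is taken from~\cite{KL}. Subgroups are usually named by their type. All numerical values below are obtained by hand from the group orders and class sizes.

\section{Proof of Theorem~\ref{Th2}}\label{sec3}

Let $G$ be line-transitive, with point stabiliser $H$ and line stabiliser $L$. Put
\[
\rho=r/k=b/v=|H|/|L|=r'/k',\qquad\text{where }\gcd(r',k')=1.
\]
Suppose that $G$ preserves a partition into $d>1$ classes of size $c>1$. Call an ordered pair of distinct points \emph{inner} if it lies in one class, and let $a$ be the number of inner pairs on a line. The next lemma collects facts which are essentially in~\cite{CNP,DD}.

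\begin{lemma}\label{par}
The following statements hold:
\begin{enumerate}
\item[\rm(i)] $k(r^2-b)=r(r-1)$;
\item[\rm(ii)] $r'$ divides $b$ and every nontrivial subdegree of $G$ on points or on classes; in particular it divides $c-1$ and $d-1$;
\item[\rm(iii)] for each prime $s$ dividing $r'$, $H$ contains the normaliser of a Sylow $s$-subgroup of $G$;
\item[\rm(iv)] $d/\gcd(b,d)$ divides $k'$;
\item[\rm(v)] $a\geq2$, $c-1=a\rho$, $k(k-1)>ad$ and $b>2\rho^2d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(i) follows from $v-1=r(k-1)$ and $bk=vr$. The equation $bk'=cdr'$ gives~(iv) and $r'\mid b$.

Let $H=G_\alpha$ and $\beta\neq\alpha$. Then $H_\beta$ fixes the line $\alpha\beta$, so $k'|H:H_\beta|=r'|L|/|H_\beta|$ is a multiple of $r'$. Thus $r'$ divides the size of every $H$-invariant set of points not containing $\alpha$. It therefore divides $c-1$, and $ce$ for each nontrivial subdegree $e$ on classes. This proves~(ii). It follows that $H$ contains a Sylow $s$-subgroup of $G$ which fixes only $\alpha$, and this gives~(iii).

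Counting inner pairs gives $ba=v(c-1)$, and $a$ is even. Finally $\rho k(k-1)=v-1>d(c-1)=\rho ad$, and $b=\rho cd>2\rho^2d$.
\end{proof}

Now let $x\neq1$ fix $f$ points and $F$ lines, and let $f_\ell$ be the number of fixed points on a fixed line $\ell$. A point moved by $x$ lies on at most one fixed line, and on exactly one if $x^2=1$. Hence
\begin{equation}\label{e1}
\sum_\ell(k-f_\ell)\leq v-f,\quad\text{with equality if }x^2=1,\qquad\text{and}\qquad\sum_\ell f_\ell(f_\ell-1)=f(f-1).
\end{equation}
If $f\geq2$ then $\sum f_\ell\geq f$. So an involution has $kF\geq v-1$ in all cases, which is part~(i).

If $f=0$ then $F\leq v/k\leq r$. Otherwise~\eqref{e1} gives $(k-1)F\leq v-1+\sum\max(f_\ell-1,0)$, and the last sum is at most $f\sqrt F$ by the Cauchy--Schwarz inequality. Also, each line through a moved point carries at most one fixed point, apart from at most one fixed line, which carries at most $k-2$. Thus (compare~\cite{CNP})
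\begin{equation}\label{e2}
F\leq r+\frac{f\sqrt F}{k-1}\qquad\text{and}\qquad f\leq r+k-3<2r.
\end{equation}

Suppose that $F>r$, so that $f>0$. The fixed points lie in the $\varphi d$ fixed classes, so they form at least $f^2/(\varphi d)-f$ inner pairs. Each such pair lies on a fixed line, whence $f^2/(\varphi d)-f\leq aF$. By~\eqref{e2} and Lemma~\ref{par}(v),
\[
f^2\leq\varphi d(aF+f)<\varphi ad(F+r)<\varphi k(k-1)(F+r).
\]
Since $(F-r)^2\leq f^2F/(k-1)^2$, part~(ii) follows.\qed

\section{Proof of Theorem~\ref{Th1}}\label{sec4}

\subsection{Strategy and numerical tests}

By Proposition~\ref{known}, it is enough to derive a contradiction from the following.

\begin{hypothesis}\label{H}
The linear space $\mathcal S$ has $r>k\geq30$, and $T$ is a line-transitive simple group of Lie type over $\mathbb F_q$, not alternating and not $\PSL_3(q)$. The line stabiliser $L$ is the intersection with $T$ of a maximal subgroup of an almost simple group with socle $T$. The point stabiliser $H$ is not maximal in $T$.
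\end{hypothesis}

We let $M$ be any maximal subgroup of $T$ containing $H$, and put $c=|M:H|$ and $d=|T:M|$. By Lemma~\ref{par}, $c\geq4$ and $c>r'>k'$, so
\begin{equation}\label{e3}
b>870,\qquad b>4d,\qquad b>\frac{d^2}{\gcd(b,d)},\qquad \gcd(b,d-1)>\frac{d}{\gcd(b,d)}.
\end{equation}
The first of these excludes $T\cong\PSp_4(3)\cong\PSU_4(2)$. For $x\in L$ of prime order, fixing $F$ lines, put
\[
i=|x^T\cap L|,\qquad w=\frac{|x^T|}{i}=\frac bF,\qquad \g=\frac{|T|}{|x^T|^2},\qquad \s=\frac{F^2}{b}=\frac{b}{w^2}=\g\,\frac{i^2}{|L|}.
\]
For most $L$ we find an involution for which $\s$ is too small, or an element for which it is too large. The few remaining cases are removed by studying $M$.

\begin{lemma}\label{test}
Assume Hypothesis~\ref{H}. Then the following statements hold.
\begin{enumerate}
\item[\rm(i)] Every involution fixes a point and a line, and has $\s>1-1/(k-1)>0.965$.
\item[\rm(ii)] $\sqrt\s<1.02+1.04(\rho+1)/\sqrt w$.
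\item[\rm(iii)] If $w\leq d/3$ then $\s<5.3$, and if $w\leq d/20$ then $\s<2.27$.
\item[\rm(iv)] If $x$ fixes at most a proportion $\varphi$ of the cosets of $M$, then $\s$ is bounded as follows.
\[
\begin{array}{c|ccccccc}
\varphi&1/2&4/9&1/3&4/15&1/4&4/21&1/13\\\hline
\s<&24&17.5&10&7.1&6.6&5&2.6
\end{array}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If an involution fixes no point, then $k\mid v$ by~\eqref{e1}. Then $r'=r$ and $v=cd>r^2$, which is absurd. Theorem~\ref{Th2}(i) gives $\s\geq(1-1/k)(1-1/v)$, and~(i) follows as $v>k(k-1)$.

By Lemma~\ref{par}(i), $r^2<30b/29$. Dividing~\eqref{e2} by $\sqrt b$ now gives~(ii). Substituting $\rho<\sqrt{b/2d}$ and $\sqrt b=w\sqrt\s>\sqrt{870}$ in~(ii), we get
\[
\sqrt\s\,\bigl(1-0.74\sqrt{w/d}\bigr)<1.02+0.192\,\s^{1/4},
\]
which yields~(iii). Finally put $z=r/F$. Then $\s<30/(29z^2)$, and Theorem~\ref{Th2}(ii) says that $z\geq1$ or $(1-z)^2<\frac{30}{29}\varphi(1+z)$. This gives~(iv).
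\end{proof}

We refer to Lemma~\ref{test}(i) as the \emph{lower bound}. In particular, $L$ meets every class of involutions. We refer to Lemma~\ref{test}(iv), combined with Lemma~\ref{fpr}, as the \emph{upper bound}. Outside $\PSL_2(q)$, it gives $\s<17.5$, $10$, $7.1$, $5$ for $q=3$, $q=4$, $q=5$, $q\geq7$ respectively, with improvements for $q\leq3$ from Lemma~\ref{fpr}(ii),(iii).

\begin{lemma}\label{list}
Assume Hypothesis~\ref{H}. Then $b$ is none of the numbers
$960$, $1071$, $1080$, $1085$, $1120$, $1296$, $1395$, $1408$, $1456$, $1575$, $1632$, $1750$, $1953$, $2016$, $2025$, $2080$, $2106$, $2295$, $2835$, $3520$, $4536$, $5265$, $5670$, $8424$, $8505$, $9920$, $10530$, $11200$, $12096$, $13888$, $14175$, $14400$, $22785$, $24192$, $28431$, $38080$, $45696$.
\end{lemma}

\begin{proof}
For each of these there are at most four integers $r$ with $b<r^2<30b/29$. For none of them is $k=r(r-1)/(r^2-b)$ an integer less than $r$.
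\end{proof}

\begin{lemma}\label{nopar}
Assume Hypothesis~\ref{H}. Suppose that $T$ has twisted rank one, or is one of $\PSL_4^\e(q)$ $(q\geq4)$, $\PSp_4(q)$, $G_2(q)$, ${}^3D_4(q)$, ${}^2F_4(q)$ $(q\geq8)$. Then $p\nmid r'$, so $|H|_p\leq|L|_p$. Moreover $M$ is not parabolic, unless $T=\PSL_4(q)$ and $M$ fixes a point or a plane.
\end{lemma}

\begin{proof}
If $p\mid r'$, then $H$ is a non-maximal parabolic subgroup by Lemma~\ref{par}(iii). So $T$ has rank at least two, and $H$ has index $q+1$ or $q^2+q+1$ in a larger parabolic subgroup. By Lemma~\ref{par}(ii), $1<b_p=r'_p\leq q$. But in these groups every non-parabolic $L$ has $b_p>q$. Hence $p\nmid r'$. With the stated exception, the action on the cosets of a parabolic subgroup has a nontrivial subdegree which is a power of $p$, and the last assertion follows as $r'>1$.
\end{proof}

\subsection{Groups of rank one}

These groups have one class of involutions, and $i,w,\g,\s$ refer to it.

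\begin{lemma}\label{r1}
Assume Hypothesis~\ref{H}. Then $T$ is not $\PSL_2(q)$, $\Sz(q)$ or ${}^2G_2(q)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{nopar} and $b>4d$, $L$ is neither parabolic nor $2\times\PSL_2(q)<{}^2G_2(q)$. In the Suzuki and Ree groups $\g<1/(q-1)$, and the remaining subgroups have $i^2/|L|\leq(q-1)/2$. Thus $\s<1/2$.

In $\PSL_2(q)$ we have $q\geq29$, as $b>870$. Here $\g<2.2/q$ for $q$ odd and $\g=q/(q^2-1)$ for $q$ even. A dihedral $L$ has $i^2/|L|\leq(q+7)/4$ or $(q+1)/2$ respectively, and any other $L$ has $i^2/|L|\leq\sqrt q+1$. Thus $\s<0.7$. Each case contradicts the lower bound.
\end{proof}

\begin{lemma}
Assume Hypothesis~\ref{H}. Then $T\neq\PSU_3(q)$.
\end{lemma}

\begin{proof}
If $q\leq5$, then $|L|$ is odd, $b\leq870$ or $b=1750$. So $q\geq7$. By Lemma~\ref{nopar}, $d\geq q^2(q^2-q+1)$. Hence $k-1>q^2$, and $L$ is not parabolic or of type $\GU_2(q)$.

If $M$ has type $\GU_2(q)$, then $d-1=(q-1)(q^3+q+1)$, whose second factor is prime to $q^3+1$; so $r'\mid q-1$. Any other $M$ has order at most $\max(q(q^2-1),384)$.

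We have $\g=g(q)/\delta$, where $g(q)=(q+1)(q^2-1)/(q^3-q^2+q)$ for $q$ odd, and $g(q)=q^3/((q-1)(q^2-q+1))$ for $q$ even. Note that $g(q)>1+1.5/q$ always, and $g(q)<1+3/q$ for $q\geq4$.

\case{1} $L=\SO_3(q)$. As $|M|>4|L|$, $M$ has type $\GU_2(q)$. Since $b=q^2(q^3+1)/\delta$, we get $r'=\rho=2$ and $c=(q+1)/(2\delta)$. So $H$ contains $\SL_2(q)$, and hence a transvection. As $p\mid v$, this transvection fixes two points and so a line. But $L$ contains no transvections.

\case{2} $L$ has type $\GU_1(q)\wr\Sy_3$. Here $|L|=6(q+1)^2/\delta$ and $3q+3\leq i\leq3q+6$, so $\s>1.5$. If $M$ has type $\GU_2(q)$, then $H$ maps onto a subgroup of $\PGL_2(q)$ of order greater than $6(q+1)$ and with $p$-part at most $3$. There is no such subgroup. Otherwise $|M|>4|L|$ gives $q\geq11$, and $\rho<\sqrt{|M|/2|L|}<\sqrt q/2$. As $w>q^3/4$, Lemma~\ref{test}(ii) gives $\sqrt\s<1.2$, a contradiction.

\case{3} $L$ is a subfield subgroup over $\mathbb F_{q_0}$, or is $3^2{:}Q_8$ or $3^2{:}\SL_2(3)$. Then $\s\leq g(q)/g(q_0)$ with $q\geq q_0^3$, or $\s\leq3g(q)/8$. So $\s<1-q^{-2}$, against the lower bound.

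\case{4} $L=\PSL_2(7)$ or $\A_6$. If $L=\PSL_2(7)$ and $\delta=3$, then $q\geq17$ and $\s=7g(q)/8<0.98$, against the lower bound. Otherwise, either $L=\PSL_2(7)$, $q\geq13$, $\s>21/8$ and $w>q^4/23$, or $L=\A_6$, $\s>15/8$ and $q=11$ or $q\geq29$, with $w>q^4/47$ in the latter case. Since $\rho\leq\max(q-1,\sqrt{q^3/336})$, Lemma~\ref{test}(ii) leaves only $q=11$. There $M$ has type $\GU_2(11)$, $r'$ divides $\gcd(b,10)=2$, and $w>298$. Now Lemma~\ref{test}(ii) fails again.

The only other subgroup, $\frac1\delta(q^2-q+1){:}3$, has odd order.
\end{proof}

\subsection{The groups $\PSp_4(q)$, $G_2(q)$, ${}^3D_4(q)$ and ${}^2F_4(q)'$}

Unless we say otherwise, $i,\g,\s$ refer here to the largest class of involutions of $T$.

\begin{lemma}
Assume Hypothesis~\ref{H}. Then $T$ is not $\PSp_4(q)$ or ${}^2F_4(q)'$.
\end{lemma}

\begin{proof}
\case{1} $T=\PSp_4(q)$, $q\geq4$. By Lemma~\ref{nopar}, $d\geq q^2(q^2-1)/2$. So $L$ is not parabolic, or of type $\Sp_2(q)\wr\Sy_2$, $\Sp_2(q^2)$ or $\Or_4^\pm(q)$.

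If $q$ is even, then $\g<1.08/q^2$. The subgroups $\Sp_4(q_0)$, $\Sz(q)$, $(q\pm1)^2{:}D_8$ and $(q^2+1){:}4$ have $i^2/|L|<0.64q^2$, against the lower bound.

Let $q$ be odd and $q\equiv\eta\pmod4$, with $\eta=\pm1$. Then $\g=2(q-\eta)^2/(q^2(q^2+1))<0.053$, and $\g<2.4/q^2$ for $q\geq9$. The ratio $i^2/|L|$ is less than $12.6$ for $2^4.\A_5$, $2^4.\Sy_5$, $\A_6$, $\Sy_6$ and $\A_7$, less than $q$ for $\PSL_2(q)$, and less than $3.41q_0^2$ for a subfield subgroup. So the lower bound fails.

This leaves the stabiliser of a nondegenerate $2$-space in $T\cong\Omega_5(q)$, with $b\geq q^3(q^2+1)(q-1)/2$. The negative of a reflection has $|x^T|\leq q^2(q^2+1)/2$ and $i\geq(q^2-1)/2$. For this element $\s>8.8$, against the upper bound.

\case{2} $T={}^2F_4(q)$, $q\geq8$. By Lemma~\ref{nopar} and $b>4d$, $L$ is not parabolic, $\Sp_4(q){:}2$ or $\Sz(q)\wr2$. We have $\g<1/(q^2-q+1)$. The groups $\SU_3(q){:}2$ and ${\rm PGU}_3(q){:}2$ have $(q^3+1)(q^2+q-1)$ involutions, so $i^2/|L|<0.7q^2$. Subfield subgroups and torus normalisers satisfy the same inequality. Thus $\s<0.8$.

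\case{3} $T={}^2F_4(2)'$. Here $b>4\cdot1600$, so $L$ is $\A_6.2^2$, $5^2{:}4\A_4$, $3^{1+2}{:}D_8$ or $13{:}6$. As $L$ meets both classes of involutions, $i\leq81$, $55$, $36$, $13$ respectively. Since $\g<0.132$, again $\s<0.8$.
\end{proof}

\begin{lemma}
Assume Hypothesis~\ref{H}. Then $T$ is not $G_2(q)$ or ${}^3D_4(q)$.
\end{lemma}

\begin{proof}
We first show that $L$ has type $A_1A_1$.

Let $T=G_2(q)$, $q\geq3$. Then $d\geq q^3(q^3-1)/2$, or $q=4$ and $d=416$. If $L$ is parabolic, $J_2$ or $\SL_3^\pm(q).2$, then~\eqref{e3} leaves only $b=1456$, $2016$, $2080$, which are excluded by Lemma~\ref{list}. We have $\g<\min(q^{-2},0.0783)$. The subgroups $2^3.\PSL_3(2)$, $\PSL_2(8)$, $\PSL_2(8){:}3$, $\PSL_2(13)$, $G_2(2)$ and $J_1$ have $i^2/|L|<12.2$. The subgroups $G_2(q_0)$, ${}^2G_2(q)$, $\PGL_2(q)$ and the torus normalisers (for which $q\geq9$) have $i^2/|L|<0.6q^2$. All of them violate the lower bound.

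Let $T={}^3D_4(q)$. Then $d\geq|T:G_2(q)|$, so $L$ is not parabolic or $G_2(q)$. We have $\g<q^{-4}$, while subfield subgroups, $\PGL_3^\pm(q)$ and torus normalisers have $i^2/|L|\leq q^4/4$. If $L$ has type $\SL_3^\e(q)\times(q^2+\e q+1)$, then a long root element has
\[
\s=\frac{q^9(q^3+\e)(q^2+\e q+1)}{2(q^8+q^4+1)}>19,
\]
against the upper bound.

So $L$ has type $A_1A_1$, and $b=q^4(q^4+q^2+1)$ or $q^8(q^8+q^4+1)$ respectively. We run through the non-parabolic $M$ with $|M|>4|L|$.
\begin{itemize}
\item For $G_2(q)<{}^3D_4(q)$ and $J_2<G_2(4)$ we have $\gcd(b,d-1)=1$.
\item For a subfield subgroup over $\mathbb F_{\sqrt q}$ we have $\gcd(b,d-1)\leq q^2+q+1$ and $d/\gcd(b,d)\geq(q+1)^2$.
\item For ${}^2G_2(q)<G_2(q)$ we have $\gcd(b,d-1)\leq q^2-q+1$ and $d/\gcd(b,d)\geq q^2-1$.
\end{itemize}
Each of these contradicts~\eqref{e3}. Finally let $M=\SL_3^\e(q).2<G_2(q)$, so that $4\leq c<b/d\leq2q^2+3$. By Lemma~\ref{nopar} and the Borel--Tits theorem, $O_p(H)=1$. The only such subgroup of $M$ has $q=5$, $\e=-$ and $c=50$. Then $\rho=21/20$, but $21\nmid c-1$.
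\end{proof}

\subsection{Linear and unitary groups of dimension four}

\begin{lemma}
Assume Hypothesis~\ref{H}. Then $T\neq\PSL_4^\e(q)$.
\end{lemma}

\begin{proof}
For $q=3$, the indices $b>870$ are among $1080$, $2106$, $5265$, $8424$, $10530$ (if $\e=+$) and $1296$, $2835$, $4536$, $5670$, $8505$ (if $\e=-$). By Lemma~\ref{list} we may assume that $q\geq4$.

Let $x$ be a transvection. Let $t$ be the image of ${\rm diag}(-1,-1,1,1)$ for $q$ odd, and an involution with $\nu(t)=2$ for $q$ even. Then $\g(t)<1/q$ for $q$ even, and
\[
\g(t)=\frac{4(q^2-1)^2(q-\e)}{\delta q^2(q^2+1)(q^2+\e q+1)}\qquad\text{for $q$ odd.}
\]
When $\delta=2$ there is one more class of involutions $t'$, of size $q^4(q-\e)(q^3-\e)/2$.

\case{1} $L$ is reducible or of type $\Sp_4(q)$. For type $\GL_3^\e(q)$ we have $w(x)=q^2+1$ and $\s(x)=q^3(q+\e)/(q^2+1)>11$, against the upper bound.

If $\e=-$, then $d\geq q^2(q^3+1)/2$ by Lemma~\ref{nopar}, and $b>4d$ excludes the other possibilities. Let $\e=+$. If $L$ is the stabiliser of a point-plane flag, then $F(x)=q^3+3q^2+2q+1$, so $\s(x)>8$ and $w(x)<d/4$, contrary to Lemma~\ref{test}(iii). In the remaining cases $b>4d$ forces $d=(q+1)(q^2+1)$. Then $L$ is the stabiliser of a line or has type $\Sp_4(q)$, and $\gcd(b,d)=q^2+1$ or $\gcd(b,d)\leq4$ respectively. Either way $b<d^2/\gcd(b,d)$, contrary to~\eqref{e3}.

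\case{2} $L$ has type $\SL_4^\eta(q_0)$ with $q_0<q$. Then $|L|=j|\SL_4^\eta(q_0)|/\delta$, where $j=\gcd(4,q_0+\eta)$ if $q=q_0^2$, and $j=1$ otherwise. Hence
\[
\s(x)=\frac{h_\e(q)}{j\,h_\eta(q_0)},\qquad\text{where}\quad h_\eta(y)=\frac{y^6(y-\eta)}{(y^2+1)(y^2+\eta y+1)}.
\]
This exceeds $6.8$ for $q\geq8$, and exceeds $18$ for $\SL_4(2)<\SL_4(4)$, against the upper bound. For $\SU_4(2)<\SL_4(4)$ we have $b=38080$.

\case{3} $L$ is monomial, of type $2^4.\Sp_4(2)$, or one of $\PSL_2(7)$, $\A_7$, $\PSU_4(2)$. Put $m=q-\e$, so that a monomial $L$ has order $24m^3/\delta$.

If $q$ is even, then $L$ is monomial, $i(t)=3m^2$ and $\s(t)<1/2$. If $\delta=2$ and $L$ is monomial, then $i(t')=3m^2/2$ and $\s(t')<1/2$. If $\delta=2$ and $L$ is not monomial, then $L=\PSU_4(2)$, since $L$ meets two classes of involutions. One of these classes has $i=45$ and so $\s<0.1$.

Let $\delta=4$ and $T\neq\PSU_4(7)$. A monomial $L$ has $i(t)=(3m^2+12m+6)/2$. The group $2^4.\Sy_6$ has $i^2/|L|<12.3$ and occurs only for $q\geq17$. The other groups have $i^2/|L|<6.7$. In every case $\s(t)<0.9$, against the lower bound.

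Finally $\PSU_4(7)$ has a class of projective reflections with $\g>110$. Here $L$ is monomial or $2^4.\Sy_6$, so $i\geq52$ and $|L|\leq11520$. This violates the upper bound.

\case{4} $L$ has type $\GL_2^\e(q)\wr\Sy_2$, $\GL_2(q^2)$ or $\SO_4^\pm(q)$. Respectively,
\[
b=\tfrac12q^4(q^2+1)(q^2+\e q+1),\qquad\tfrac12q^4(q-\e)(q^3-\e),\qquad\tfrac1\delta q^4(q^3-\e)(q^2\pm1).
\]
Note that $|H|_p\leq|L|_p<q^3$.

Suppose that $M$ fixes a $1$-space or a hyperplane. By Lemma~\ref{nopar}, $M$ is parabolic with $\e=+$, or has type $\GU_3(q)$. It has a subdegree $q^j(q^2+\e q+1)$ for some $j$, so $r'\mid q^2+\e q+1$. Here $d=(q+1)(q^2+1)$ or $q^3(q-1)(q^2+1)$, and $d/\gcd(b,d)\geq3$ for each $b$ above. So $r'>3$, and $r'$ has a prime divisor $s>3$. By Lemma~\ref{par}(iii), $H$ contains a torus normaliser $N$ of order $3(q^3-\e)/\delta<|L|$. Now $N$ maps onto a maximal subgroup of $\PGL_3^\e(q)$, and is irreducible on $O_p(M)$ when $\e=+$. As $H>N$, we get $|H|_p\geq q^3$, a contradiction. In particular $H$ lies in no parabolic subgroup of $T$.

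Consequently, if $M$ has type $\Sp_4(q)$, then $c\geq q^2(q^2-1)/2$ and $d=q^2(q^3-\e)/\gcd(2,q-1)$. This gives $cd>b$ for the first two types of $L$, and $\rho<2.2$ for the third.

For the first two types, the only other $M$ with $|M|>4|L|$ have type $\SL_4^\pm(q_0)$, where $q=q_0^2\geq9$. Then $c<|M|/|L|<2.4q_0$. So $H$ contains the socle of $M$, and $|H|_p\geq q^3$, a contradiction.

Thus $L$ has type $\SO_4^\pm(q)$, with $q\geq5$ odd. Any $M$ not yet considered has $|M|<q^{15/2}$, while $|L|>0.92q^6$. So in all cases $\rho+1<q$, by Lemma~\ref{par}(v). Counting decompositions into perpendicular $2$-spaces gives $i(t)\geq q^2(q^2+1)/2$, whence $w(t)\leq w_0:=q^2(q^2+\e q+1)$. By Lemma~\ref{test}(ii),
\[
\sqrt b/w_0<1.02+1.04q/\sqrt{w_0}<1.25.
\]
But $b/w_0^2>1.75$ unless $T=\PSL_4(5)$. In that group $b>4d$ forces $M$ to have type $\Sp_4(5)$. Then $d-1=1549$ is prime to $b$, contrary to~\eqref{e3}.
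\end{proof}

\subsection{Orthogonal groups of dimension seven and eight}

We write $P_m$ for the stabiliser of a totally singular $m$-space. We write $N_m$ for the stabiliser of a nondegenerate $m$-space, or of a nonsingular point if $m=1$. For $L=P_1$ we have $b<4d$, so this case does not arise. A long root element corresponds to a totally singular $2$-space $U$, and it fixes every totally singular subspace meeting $U$ nontrivially.

\begin{lemma}
Assume Hypothesis~\ref{H}. Then $T\neq\Omega_7(q)$ with $q$ odd.
\end{lemma}

\begin{proof}
Let $t\in T$ be the negative of a reflection, so that $\g(t)>1.5q^9$. By the lower bound we may take $t\in L$, which excludes $G_2(q)$. In each remaining case we find an element with $\s>17.5$.

For $P_2$ we have $F(t)\geq(q^2+1)(q^3+1)$ and $\s(t)>21$. For $P_3$ a long root element has $F\geq(q+1)(q^3+q^2+1)$ and $\s>19$. For $N_m$ with $m\leq3$ we have $b>q^{m(7-m)}/3$ and $w(t)\leq2q^m$, so $\s(t)>50$; here $q\geq5$ if $m=1$, as $b>870$. A subfield subgroup has $\s(t)>0.3(q/q_0)^9$. For $\Sp_6(2)$ and $\Sy_9$ we have $i^2/|L|>1/400$. Finally, for type $\Or_1(q)\wr\Sy_7$ we have $i\geq7$ and $|L|\leq2^6\cdot7!$. This suffices unless $q=3$, when $b=28431$ and Lemma~\ref{list} applies.
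\end{proof}

\begin{lemma}
Assume Hypothesis~\ref{H}. Then $T\neq\POm_8^\e(q)$.
\end{lemma}

\begin{proof}
We may replace $L$ by its image under a triality automorphism. As $T$ has at least three classes of involutions, the socle of $L$ is not $\PSL_3^\pm(q)$, $G_2(q)$, ${}^3D_4(q_0)$, $\Sz(8)$, $\A_9$ or $\A_{10}$.

Let $q=2$. Then $b\leq870$, or $b$ appears in Lemma~\ref{list}, or $\e=+$ and $L$ has type $\GU_3(2)\times\GU_1(2)$ or $\Or_2^-(4)\times\Or_2^-(4)$. The last two groups have a Sylow $2$-subgroup of order $16$ containing $Q_8$, so they cannot meet all five classes of involutions.

Let $q\geq3$, and let $x$ be a long root element. The group $T$ has $(q^2+1)^2(q^6-1)/(q-1)$ long root subgroups if $\e=+$, and $(q^4+1)(q^6-1)/(q-1)$ if $\e=-$. Also $\g(x)>q^8/7.1$. For $L=P_2$,
\[
F(x)=1+q(q+1)^3+3q^4(q+1)\quad\text{or}\quad 1+q(q+1)(q^2+1)+q^4(q+1),
\]
according as $\e=+$ or $-$. So $\s(x)>6$ and $w(x)<q^4<d/3$, contrary to Lemma~\ref{test}(iii).

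The bounds in Table~\ref{t8} are obtained by counting the $3$-spaces meeting $U$ (first row) or the long root subgroups of $L$ (other rows). Each contradicts the upper bound, which is $6.6$ for $q=3$.

\begin{table}[h]
\centering\renewcommand\arraystretch{1.25}
\caption{Long root elements of $\POm_8^\e(q)$, $q\geq3$}\label{t8}
\begin{tabular}{l|l}
\hline
$L$ & Lower bound for $\s(x)$\\\hline
$P_3$, or $P_1\cap P_3$ & $q^3$\\
$N_1$ & $q^3(q^2-1)/(2(q^2+1))\geq10.8$\\
$N_2$ & $q^6(q-1)^2/(2(q^2+1)(q^2+q+1))>11$\\
$N_3$ ($q$ odd) & $q^7(q^2-1)/(2(q^2+1)(q^4+q^2+1))>9.6$\\
$\GL_3^\pm(q)\times\GL_1^\pm(q)$ & $\g(x)(q-1)(q^3+1)/(2q^3(q+1)^3)>15$\\
$\Omega_8^\pm(q_0)$ & $(q/q_0)^8/7.1$\\\hline
\end{tabular}
\end{table}

For the remaining subgroups let $t\in T$ be a product of two commuting reflections (transvections if $q$ is even). Then $\nu(t)=2$ and $\g(t)>137$. For types $\Or_4^\pm(q)\wr\Sy_2$, $\Or_4^+(q)\times\Or_4^-(q)$ and $\Or_2^\pm(q)\wr\Sy_4$, the products of reflections in different summands give $i^2/|L|\geq3/16$. For types $\Or_4^-(q^2)$ and $\Or_2^-(q^2)\times\Or_2^-(q^2)$, every class of involutions of $L$ gives $i^2/|L|\geq1/4$. For $\Or_1(q)\wr\Sy_8$, $2^{3+6}{:}\PSL_3(2)$ and $\Omega_8^+(2)$ we have $i\geq868$, $196$, $3780$ respectively, and $i^2/|L|>1/12.2$. Thus $\s(t)>11$, against the upper bound.
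\end{proof}

\subsection{The remaining groups: line stabilisers containing long root elements}

From now on $T$ is one of
\begin{equation}\label{big}
\PSL_n^\e(q)\ (n\geq5),\quad\PSp_n(q)\ (n\geq6),\quad\POm_n^\e(q)\ (n\geq9),\quad F_4(q),\ E_6^\e(q),\ E_7(q),\ E_8(q).
\end{equation}
Two long root subgroups $X,Y$ either generate a $p$-group or are \emph{opposite}, in which case $K=\langle X,Y\rangle\cong\SL_2(q)$. Let $C(K)\leq C_T(K)$ be the Levi factor of type, respectively,
\[
\SL_{n-2}^\e(q),\quad\Sp_{n-2}(q),\quad\Omega_{n-4}^\e(q),\quad\Sp_6(q),\ \SL_6^\e(q),\ \Omega_{12}^+(q),\ E_7(q).
\]
The group $Q=O_p(N_T(X))$ centralises $X$ and is regular on the root subgroups opposite to $X$. Let $R$ be the number of long root subgroups. The order formulae show that
\[
\tau:=R/|Q|<(1-1/q)^{-2}.
\]

\begin{lemma}\label{pair}
Let $T$ be as in~\eqref{big}. Suppose that $L$ contains $T$-conjugate elements $x\in X$ and $y\in Y$ of opposite long root subgroups, and put $m=|C(K):C(K)\cap L|$. Then $\s(x)\geq m/((q-1)\tau)$. If $K\leq L$, as is the case when $q=p$, then $\s(x)\geq m/\tau$.
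\end{lemma}

\begin{proof}
The group $J=QC(K)$ centralises $x$, so $F\geq|J:J\cap L|$. The stabiliser of $y$ in $J$ is $C(K)$, so $i\geq|J\cap L:C(K)\cap L|$. Hence
\[
\s=Fi/|x^T|\geq m|Q|/|x^T|,\qquad\text{where}\quad|x^T|=R\,|x^T\cap Y|\leq R(q-1).
\]
If $Y\leq L$, then the elements of $x^T\cap Y$ lie in distinct $J$-orbits, and the bound for $i$ may be multiplied by $|x^T\cap Y|$.
\end{proof}

\begin{lemma}\label{root}
Assume Hypothesis~\ref{H}, with $T$ as in~\eqref{big}. Then $L$ contains no long root element.
\end{lemma}

\begin{proof}
Suppose that it does. For $\Sp_6(2)$ and $\PSU_5(2)$, the indices $b>870$ are $960$, $1408$, $3520$ and that of $\PSL_2(11)$, which has only one class of involutions. So we may exclude these two groups.

For $T=\Sp_n(2)$ with $n\geq8$, $L$ contains at least nine transvections. This is clear if $L$ is reducible; otherwise their centres span the space and are linearly dependent. Hence $w<d/4$, and $\s<5.3$ by Lemma~\ref{test}(iii). We use this as the upper bound for $\Sp_n(2)$.

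\case{1} All long root elements of $L$ lie in $O_p(L)$. By the Borel--Tits theorem $L$ is parabolic, and its Levi factor has no long roots. So $T$ is symplectic or unitary, and $L$ is the stabiliser of a maximal totally isotropic subspace. A transvection fixes just those subspaces which contain its centre.

For $\PSp_{2l}(q)$ this gives $\s=\prod_{j<l}(q^j+1)/(q^l+1)$. If $l\geq4$, then $\s>7.9$, and $\s>13$ for $q\geq3$, against the upper bound. If $l=3$, an involution with $\nu=2$ can be chosen with $F\geq(q+1)(q^3+q^2+1)$, and then $\s>19$.

For $\PSU_n(q)$ with $n\geq7$, we have $w\leq q^n+1$, $w\leq d/20$ and
\[
\s\geq(q^3+1)(q^5+1)/(q^7+1)>2.3,
\]
contrary to Lemma~\ref{test}(iii). For $n=6$ we have $b<4d$. For $n=5$, the inequality $b>4d$ forces $M$ to be parabolic. Then $r'$ is a power of $p$, whereas $p\nmid b$.

\case{2} Some long root element of $L$ is not in $O_p(L)$. By the Baer--Suzuki theorem, $L$ contains a pair $x,y$ as in Lemma~\ref{pair}. We claim that it can be chosen with $m>1$. Otherwise $L$ contains $C(K)$, and also $C(K')$ for every long root $\SL_2(q)$-subgroup $K'$ of $C(K)$. These groups generate $T$, except in $F_4(q)$ with $q$ even, where they generate a subgroup of type $C_4$. In that case we replace $L$ by its image of type $B_4$ under a graph automorphism. This proves the claim. The same argument shows that we may also take $K\leq L$, if $L$ contains a conjugate of $K$.

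Thus $m\geq P:=P(C(K))$, and $\s>m(q-1)/q^2$, with $\s>m(1-1/q)^2$ if $K\leq L$. For exceptional $T$ this gives $\s>7$, against the upper bound. Let $T$ be classical.
\begin{itemize}
\item If $q\geq5$, then $P\geq q^2+q+1$. So $\s>19$ for $q=5$, and $\s>6$ for $q\geq7$.
\item If $q=4$ and $m\geq54$, then $\s>10$. If $q=4$ and $m<54$, then $C(K)\cap L$ is a maximal parabolic subgroup of $\SL_3(4)$. So we may take $K\leq L$, and $\s>21\cdot9/16>11$.
\item If $q=3$, then $P\geq27$ and $\s>12$, unless $T=\PSL_5(3)$.
\item If $q=2$, then $\s>P/4$. For $\PSU_6(2)$ and $\Omega_{10}^-(2)$ we have $P=27$ and $\tau<2.4$, so $\s>11$.
\end{itemize}
The upper bound now leaves only $\PSL_5(3)$, $\Omega_{10}^+(2)$ and $\PSL_n(2)$ with $5\leq n\leq8$.

In $\PSL_5(3)$, $L$ is reducible. The possible indices are $b=1210$, $4840$, $9801$, $15730$, $882090$, with $w\leq8$, $9$, $10$, $35$, $87$ respectively. So $\s>12$.

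In $\Omega_{10}^+(2)$, a Sylow $2$-subgroup contains $547$ of the $23715$ long root elements. By Lemma~\ref{list}, a parabolic $L$ has $b\geq23715$, and so $\s>12$. The other subgroups containing long root elements have $b=19840$, $2350080$, $7555072$, $16189440$, with $w\leq23$, $51$, $527$, $214$. So $\s>27$.

In $\PSL_n(2)$ the upper bound is $24$, so $m<96$. If $n=7$ or $8$, then $C(K)\cap L$ is the stabiliser of a point or hyperplane, and contains $(2^{n-3}-1)^2$ transvections. Then $w<d/3$ and $\s>31/4$, contrary to Lemma~\ref{test}(iii). If $n=5$ or $6$, then~\eqref{e3} and Lemma~\ref{list} leave $\GL_2(2)\times\GL_4(2)$ and $\GL_3(2)\wr\Sy_2$. These have $(b,i)=(166656,108)$ and $(357120,42)$, so $\s>160$.
\end{proof}

\subsection{The remaining groups: line stabilisers without long root elements}

For $p=2$ the long root elements are involutions. So by Lemma~\ref{root} and the lower bound, $q$ is now odd.

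We note that $H$ contains no long root element either. Indeed, such an element fixes no line, and hence at most one point. If it fixed a point $\alpha$, then so would every long root element commuting with it. The commuting graph on long root elements is connected, so $T$ would fix $\alpha$.

\begin{lemma}
Assume Hypothesis~\ref{H}, with $T$ as in~\eqref{big}. Then $T$ is not classical.
\end{lemma}

\begin{proof}
Let $t\in T$ be an involution with $\nu(t)=1$ if $n$ is odd, and $\nu(t)=2$ if $n$ is even. We may take $t\in L$.

By Lemma~\ref{test}(i), $t$ fixes a point. It fixes at least two, as $C_T(t)$ contains long root elements. So any four-group containing $t$ preserves a pair of points, and hence fixes a line. Therefore, if $n$ is even and $T$ is not symplectic, $L$ contains a diagonal four-group with weight spaces of dimensions $1,1,1,n-3$. This excludes the types $\GL_{n/2}(q^2)$, $\Or_{n/2}(q^2)$ and $\GL_2^\e(q)\otimes\GL_{n/2}^\e(q)$, in which involutions with $\nu=2$ have common eigenspaces of even dimension.

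We now list the other $L$ which contain $t$ but no long root element. The geometric ones are read off from~\cite[Chapter~4]{KL}. By~\cite[Theorem~7.1]{GS}, an almost simple irreducible subgroup containing an element with $\nu\leq2$ is classical on its natural module, or alternating or symmetric on a fully deleted permutation module, or belongs to a short list with $n\leq10$. Comparing with~\cite{BHR}, we obtain Table~\ref{tc} for $T\neq\PSL_6^\e(q)$.

The bounds for $i$ come from counting reflections, products of two reflections, or a smallest class of involutions of $L$. The bounds $n$ and $n/2$ hold because the spaces $[V,t]$, or $[V,-t]$ for $n$ odd, span the natural module $V$ as $t$ runs through $t^L$.

\begin{table}[h]
\centering\small\renewcommand\arraystretch{1.3}
\caption{Classical groups, $q$ odd}\label{tc}
\begin{tabular}{l|l|l|l|l}
\hline
$T$ & $\g(t)>$ & Type of $L$ & $|L|\leq$ & $i\geq$\\\hline
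$\PSL_n^\e$, $n$ odd & $q^{(n-1)(n-3)}/(3\delta)$ & $\GL_1^\e\wr\Sy_n$ & $(q-\e)^{n-1}n!/\delta$ & $\binom n2(q-\e)$\\
&& $\SO_n$ & $q^{n(n-1)/2}$ & $q^{n-1}$\\
&& $\PSU_4(2)$, $n=5$ & $25920$ & $45$\\\hline
$\PSL_n^\e$, $n\geq8$ even & $q^{(n-3)(n-5)}/(4\delta)$ & $\GL_1^\e\wr\Sy_n$ & $(q-\e)^{n-1}n!/\delta$ & $3\binom n4(q-\e)^2$\\
&& $\SO_n^\pm$ & $q^{n(n-1)/2}$ & $q^{2n-4}$\\
&& $2^6.\Sp_6(2)$, $n=8$ & $9.3\cdot10^7$ & $63$\\\hline
$\PSp_n$ & $q^{(n^2-7n+16)/2}/3$ & $\GL_{n/2}^\pm$ & $1.23q^{n^2/4}$ & $0.74q^{n-2}$\\
&& $\Sp_2\otimes\Or_3$, $n=6$ & $q^6/2$ & $q^2$\\
&& $\Sp_2\otimes\Or_{n/2}$, $n\geq8$ & $q^{3+n(n-2)/8}$ & $n/2$\\
&& $\Sp_2^{\otimes3}.\Sy_3$, $n=8$ & $3q^9$ & $4$\\
&& $2^6.\Or_6^-(2)$, $n=8$ & $3317760$ & $27$\\
&& $\PSU_3(3)$, $n=6$ & $12096$ & $63$\\
&& $J_2$, $n=6$ & $604800$ & $315$\\
&& $\PSU_5(2)$, $n=10$ & $2.8\cdot10^7$ & $165$\\\hline
$\Omega_n$, $n$ odd & $q^{(n-1)(n-4)/2}$ & $\Or_1\wr\Sy_n$, $\A_{n+1}$, $\A_{n+2}$ & $2^nn!$ & $n$\\
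&& $\Or_3\wr\Sy_{n/3}$ & $(2q^3)^{n/3}(n/3)!$ & $n$\\\hline
$\POm_n^\e$, $n$ even & $q^{(n^2-9n+16)/2}/4$ & $\Or_1\wr\Sy_n$, $\A_{n+1}$, $\A_{n+2}$ & $2^nn!$ & $3\binom n4$\\
&& $\Or_j\wr\Sy_{n/j}$, $2\leq j\leq4$ & $|\Or_j|^{n/j}(n/j)!$ & $2n$\\\hline
\end{tabular}
\end{table}

In every row $\s=\g i^2/|L|$ exceeds $11$, and it exceeds $100$ when $n$ is odd. This contradicts the upper bound.

Finally let $T=\PSL_6^\e(q)$. Then $\g(t)>4.02$ for $\PSL_6(3)$, and $\g(t)>\max(17,q^3/(2\delta))$ otherwise. For $\SO_6^\pm(q)$ we have $i\geq q^4(q^4+q^2+1)$ and $i^2/|L|>4$. A monomial $L$ does not occur in $\PSL_6(3)$, and has $i\geq45(q-\e)^2$, so $\s>20$. The subgroups with socle $\A_6$, $\A_7$, $\PSL_2(11)$, $\PSL_3(4)$, $\PSU_4(3)$, $M_{12}$ or $\PSL_3^\e(q)$ which contain $t$ have $i^2/|L|>0.65$. So $\s>11$ unless $T=\PSL_6(3)$.

That group has two classes of involutions, which leaves only $L=M_{12}$. Here $i=495$ and $\s>10.3$, against the upper bound.
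\end{proof}

\begin{lemma}\label{last}
Assume Hypothesis~\ref{H}. Then $T$ is not $F_4(q)$, $E_6^\e(q)$, $E_7(q)$ or $E_8(q)$.
\end{lemma}

\proof
Choose an involution $t\in L$ as follows.
\[
\begin{array}{c|cccc}
T&F_4(q)&E_6^\e(q)&E_7(q)&E_8(q)\\\hline
\text{Type of }C_T(t)&B_4&D_5T_1&E_6T_1&A_1E_7\\
\g(t)>&q^{20}/2&q^{14}/(3\delta)&q^{25}/2&q^{24}/2
\end{array}
\]
The upper bound is $2.6$, so it suffices to show that $|L|/i^2<\g(t)/3$.

The possibilities for $L$ are given by \cite[Theorem~8]{LS03}, together with~\cite{LSS,CST}. The following contain long root elements, and so do not occur:
\begin{itemize}
\item parabolic subgroups, and subfield subgroups (twisted or not);
\item subgroups of maximal rank with a simple factor defined over $\mathbb F_q$;
\item $A_1G_2<F_4$; \ $A_2G_2,\,C_4,\,F_4<E_6$; \ $G_2C_3,\,A_1F_4<E_7$; \ $G_2F_4,\,A_1G_2(q)^2<E_8$.
\end{itemize}
We treat the others in four cases.

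\case{1} $T=E_8(q)$, and $L$ has type $\SU_5(q^2)$, $\Omega_8^+(q^2)$, ${}^3D_4(q^2)$, $\SU_3(q^2)^2$ or $A_1(q)G_2(q^2)$. A long root element $x$ of a factor over $\mathbb F_{q^2}$ lies in the unipotent class $2A_1$, of dimension $92$. So $\g(x)>q^{64}/2$. As $|L|<12q^{56}$, we get $\s(x)>q^8/24$, against the upper bound.

\case{2} $L$ has type $A_1$, $A_2$, $B_2$, $A_1^2$, $A_1A_2$ or $A_1\times\Sy_5$ over $\mathbb F_q$, or type $G_2<F_4$ or $A_1G_2<E_7$; or $L$ is an exotic $3$-local or $5$-local subgroup, or $(\A_5\times\A_6).2^2$; or $L$ normalises a maximal torus of $E_8(q)$ other than $(q\pm1)^8$. Here already $|L|<\g(t)/3$. (The subgroups of this kind in $E_6^\e(q)$ have $p\geq5$.)

\case{3} $L$ is as in Table~\ref{te}, where $W$ is the Weyl group and $l$ the rank. The last column bounds from below the size of every class of involutions of $L$, with one exception. The exception is the normal four-group in the fourth row, whose involutions have centraliser of type $A_7$ and so are not conjugate to $t$. In each row $|L|/i^2<\g(t)/3$.

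\begin{table}[h]
\centering\renewcommand\arraystretch{1.2}
\caption{Exceptional groups, $q$ odd}\label{te}
\begin{tabular}{l|l|l|l}
\hline
$T$ & Type of $L$ & $|L|\leq$ & $i\geq$\\\hline
$E_6^\e$ & $G_2(q)$ & $q^{14}$ & $q^8$\\
$E_6^\e$ & $\PSL_3^\e(q^3).3$ & $3q^{24}$ & $q^{12}/2$\\
$E_7$ & $\PSL_2(q^7).7$ & $7q^{21}$ & $q^{14}/3$\\
$E_7$ & $2^2\times\POm_8^+(q)$ & $24q^{28}$ & $q^7/3$\\
$E_7$ & ${}^3D_4(q).3$ & $3q^{28}$ & $q^{16}$\\
$E_8$ & $\PSU_3(q^4).8$ & $8q^{32}$ & $q^{16}/2$\\
$E_8$ & $F_4(q)$, $p=3$ & $q^{52}$ & $q^{16}$\\
$E_8$ & $2^{5+10}.\SL_5(2)$ & $3.3\cdot10^{11}$ & $31$\\
$E_6^\e$, $E_7$, $E_8$ & other torus normalisers & $(q+1)^l|W|/\delta$ & $27$, $28$, $120$\\\hline
\end{tabular}
\end{table}

\case{4} $L$ is one of the remaining almost simple groups, with socle $S$. If $S$ is of Lie type in characteristic $p$, then by~\cite{Cr2,LS03} it is $\PSL_3^\pm(3)$, or $\PSL_2(q_0)$ with $q_0\leq2624$. If $S$ is alternating, then its degree is at most $7$ by~\cite{Cr1}. Otherwise $S$ lies in the finite list of~\cite{LS99} for odd $p$. For all of these groups, every class of involutions of $L$ gives $|L|/i^2<10^5$, the largest possible value being $|{\rm Aut}(\Omega_8^+(2))|/120^2$. Since $\g(t)/3>5\cdot10^5$, this completes the proof.
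\endproof

Lemmas~\ref{r1}--\ref{last} cover every group allowed by Hypothesis~\ref{H}. So that hypothesis is never satisfied, and Theorem~\ref{Th1} follows from Proposition~\ref{known}.\qed

\begin{thebibliography}{99}\small
\bibitem{Block} R. E. Block, On the orbits of collineation groups, \emph{Math. Z.} 96 (1967), 33--49.
\bibitem{BHR} J. N. Bray, D. F. Holt and C. M. Roney-Dougal, \emph{The maximal subgroups of the low-dimensional finite classical groups}, Cambridge University Press, 2013.
\bibitem{BG} T. C. Burness and R. M. Guralnick, Fixed point ratios for finite primitive groups and applications, \emph{Adv. Math.} 411 (2022), 108778.
\bibitem{CGZ} A. R. Camina, N. Gill and A. E. Zalesski, Large dimensional classical groups and linear spaces, \emph{Bull. Belg. Math. Soc. Simon Stevin} 15 (2008), 705--731.
\bibitem{CNP} A. R. Camina, P. M. Neumann and C. E. Praeger, Alternating groups acting on finite linear spaces, \emph{Proc. London Math. Soc.} 87 (2003), 29--53.
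\bibitem{CSp} A. R. Camina and F. Spiezia, Sporadic groups and automorphisms of linear spaces, \emph{J. Combin. Des.} 8 (2000), 353--362.
\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.
\bibitem{Cr1} D. A. Craven, Alternating subgroups of exceptional groups of Lie type, \emph{Proc. London Math. Soc.} 115 (2017), 449--501.
\bibitem{Cr2} D. A. Craven, On medium-rank Lie primitive and maximal subgroups of exceptional groups of Lie type, \emph{Mem. Amer. Math. Soc.} 288 (2023).
\bibitem{CST} D. A. Craven, D. I. Stewart and A. R. Thomas, A new maximal subgroup of $E_8$ in characteristic $3$, \emph{Proc. Amer. Math. Soc.} 150 (2022), 1435--1448.
\bibitem{D88} A. Delandtsheer, Line-primitive groups of small rank, \emph{Discrete Math.} 68 (1988), 103--106.
\bibitem{D89} A. Delandtsheer, Line-primitive automorphism groups of finite linear spaces, \emph{European J. Combin.} 10 (1989), 161--169.
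\bibitem{DD} A. Delandtsheer and J. Doyen, Most block-transitive $t$-designs are point-primitive, \emph{Geom. Dedicata} 29 (1989), 307--310.
\bibitem{DLPX} A. Devillers, H. Liang, C. E. Praeger and B. Xia, On flag-transitive $2$-$(v,k,2)$ designs, arXiv preprint, January 2020.
\bibitem{Gill} N. Gill, $\PSL(3,q)$ and line-transitive linear spaces, \emph{Beitr\"age Algebra Geom.} 48 (2007), 591--620.
\bibitem{GS} R. M. Guralnick and J. Saxl, Generation of finite almost simple groups by conjugates, \emph{J. Algebra} 268 (2003), 519--571.
\bibitem{HM} D. G. Higman and J. E. McLaughlin, Geometric $ABA$-groups, \emph{Illinois J. Math.} 5 (1961), 382--397.
\bibitem{Ka} W. M. Kantor, Primitive permutation groups of odd degree, and an application to finite projective planes, \emph{J. Algebra} 106 (1987), 15--45.
\bibitem{KL} P. Kleidman and M. Liebeck, \emph{The subgroup structure of the finite classical groups}, Cambridge University Press, 1990.
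\bibitem{LLS} R. Lawther, M. W. Liebeck and G. M. Seitz, Fixed point ratios in actions of finite exceptional groups of Lie type, \emph{Pacific J. Math.} 205 (2002), 393--464.
\bibitem{LL} H. Li and W. Liu, Line-primitive $2$-$(v,k,1)$ designs with $k/(k,v)\leq10$, \emph{J. Combin. Theory Ser. A} 93 (2001), 153--167.
\bibitem{LSa} M. W. Liebeck and J. Saxl, Minimal degrees of primitive permutation groups, with an application to monodromy groups of covers of Riemann surfaces, \emph{Proc. London Math. Soc.} 63 (1991), 266--314.
\bibitem{LSS} M. W. Liebeck, J. Saxl and G. M. Seitz, Subgroups of maximal rank in finite exceptional groups of Lie type, \emph{Proc. London Math. Soc.} 65 (1992), 297--325.
\bibitem{LS99} M. W. Liebeck and G. M. Seitz, On finite subgroups of exceptional algebraic groups, \emph{J. Reine Angew. Math.} 515 (1999), 25--72.
\bibitem{LS03} M. W. Liebeck and G. M. Seitz, A survey of maximal subgroups of exceptional groups of Lie type, in \emph{Groups, combinatorics and geometry (Durham, 2001)}, World Scientific, 2003, 139--146.
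\bibitem{Malle} G. Malle, The maximal subgroups of ${}^2F_4(q^2)$, \emph{J. Algebra} 139 (1991), 52--69.
\bibitem{ZZ} Z. Zhang and S. Zhou, On the Delandtsheer Conjecture, arXiv:2611.27275.
\end{thebibliography}

\end{document}
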